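\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\theorembodyfont{\sl}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof}]}
{~\hspace{\fill}~$\square$\endtrivlist}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\ol{\mathbb F}_p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\End}{\mathrm{End}}
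\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Nm}{\mathrm{N}}

\title{Hecke $L$-values modulo $p$ as the CM field varies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ run through the $p$-ordinary CM extensions, of class number prime
to~$p$, of any totally real field. Given a zero-free half-plane for
Dedekind zeta functions, we show that the number of class group twists at
which Katz's $p$-adic $L$-function is a unit tends to infinity.
\end{abstract}

\section{Introduction}

\begin{Definition}
Throughout, $F$ is a totally real field of degree~$g$, with ring of
integers~$O$ and different~$\fd$, and $p$ is a prime unramified in~$F$.
We fix embeddings of $\ol\Q$ in $\C$ and in~$\C_p$. The letter $K$ denotes
a totally imaginary quadratic extension of~$F$, and $D$ is the absolute
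value of its discriminant over~$\Q$.

A CM type $\Sigma$ of $K$ is \emph{$p$-ordinary} if $\Sigma$ and its
complex conjugate induce disjoint sets of $p$-adic places. To such a type
Katz~\cite{Katz} attaches an integral $p$-adic measure on the ray class
group of $K$ modulo~$p^\infty$. It interpolates the algebraic parts of the
critical Hecke $L$-values belonging to~$\Sigma$. For a continuous
$\C_p^\times$-valued character $\varphi$ of that group, $L_p(\varphi)$ is
the integral of~$\varphi$.

\emph{Hypothesis}~(Z) is the statement that there is a $\beta<1$ such that
no Dedekind zeta function of a CM field has a zero with real part
greater than~$\beta$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Assume~(Z). There are $c>0$ and $D_0$, depending on $F$ and~$p$, with the
following property. Let $K$ have $D\geq D_0$ and class number prime to~$p$.
Let $\Sigma$ be a $p$-ordinary CM type of~$K$, and let $\varphi$ be a
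continuous character of the ray class group modulo~$p^\infty$. Then
$L_p(\varphi\chi)$ is a $p$-adic unit for at least
\[
\exp\left(c\,\frac{\log D}{\log\log D}\right)
\]
characters $\chi$ of the class group~$\Cl_K$.
\end{Theorem}

\begin{Remark}
Hypothesis~(Z) follows from GRH. It is also asserted, for all number
fields, by Theorem~17.1 of the recent preprint~\cite{Liu}, which
extends~\cite{OpenAI}. Granting that theorem, all our results are
unconditional. We use (Z) only in Lemma~\ref{lem:primes}, and we regard
$\beta$ as an absolute constant.
\end{Remark}

\begin{Remark}
Non-vanishing with $K$ varying is called horizontal. In characteristic
zero and for $F=\Q$, Michel and Venkatesh~\cite{MV} obtain a power of $D$
non-vanishing Rankin--Selberg twists. For general~$F$, Burungale and
Hida~\cite{BH} and Burungale and Tian~\cite{BT} deduce from the
Andr\'e--Oort conjecture that the number of non-zero toric periods tends to
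infinity, without a rate. The introduction of~\cite{BT} raises the question
of horizontal non-vanishing modulo~$p$.

The closest earlier result is due to Burungale, Hida and Tian~\cite{BHT}.
For $F=\Q$ they find $(\log D)^{1-\varepsilon}$ toric periods that are
non-zero modulo~$p$, also for class numbers prime to~$p$. For $F\neq\Q$ we
know of no published proof that the count modulo $p$ is unbounded. The
difficulty is that, in dimension greater than one, a large set of CM points
might reduce into a hypersurface. Theorem~\ref{thm:density} rules this out.
Theorem~\ref{thm:forms} then treats the toric periods of every Hilbert
modular form modulo $p$ with non-constant $q$-expansion, and
Theorem~\ref{thm:main} is the case of Eisenstein series.
\end{Remark}

\section{Some facts on Hilbert modular varieties}\label{sec:hilbert}

References for this section are \cite{Rapoport}, \cite{Chai90},
\cite[\S4]{DR} and \cite[Ch.~4]{HidaBook}.

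Let $\fc$ be a fractional ideal of~$F$, and let $N$ be a positive integer
whose prime to $p$ part $N_0$ is at least~$4$. Let $Y$ be the moduli space
over $\Fp$ of ordinary abelian varieties $A$ of dimension~$g$ with an
action of~$O$, a $\fc$-polarisation and an $O$-linear embedding
$\fd^{-1}\otimes\mu_N\to A$. It is smooth and irreducible of dimension~$g$.
We allow $p$ to divide~$N$, in which case $Y$ is an Igusa variety. Let
$\omega$ be the determinant of the Hodge bundle, and let $\Ha$ be the Hasse
invariant, a nowhere vanishing section of $\omega^{p-1}$ on~$Y$.

Until the end of~\S\ref{sec:forms}, all constants, and the meaning of
``$D$ large'', depend only on $F$ and~$N$.

Let $S$ be a finite set of primes that split completely in $F$ and do not
divide~$Np$. For $\ell$ in $S$ put $G_\ell=\SL_2(F\otimes\Q_\ell)$ and
$U_\ell=\SL_2(O\otimes\Z_\ell)$, and let $G_S$ and $U_S$ be the products
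over~$S$. Let $Y_S\to Y$ be the $U_S$-torsor of bases $(e_1,e_2)$ of
$\prod_{\ell\in S}T_\ell A$ with a fixed value of the Weil pairing. The
scheme $Y_S$ is irreducible. The right action of $U_S$ extends to~$G_S$,
which acts by quasi-isogenies of degree prime to~$Np$. This action lifts
to $\omega$ and fixes~$\Ha$. By a \emph{cover} of $Y$ we mean the quotient
of $Y_S$ by an open subgroup of~$U_S$.

For a cover $Y'$, let $Y'^*$ be the normalisation in $Y'$ of the minimal
compactification of level~$N_0$. Choose $m$ such that $\omega^m$ extends to
a very ample line bundle $\mathcal L$ on~$Y^*$. The degree of an
irreducible closed subset of $Y'$ is the $\mathcal L$-degree of its closure
in~$Y'^*$. The degree of any closed subset is the sum of the degrees of its
irreducible components. Both $m$ and $\deg Y$ can be bounded independently
of $p$ and~$\fc$. Indeed, only the narrow class of $\fc$ matters, and for
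almost all $p$ the $Y^*$ are fibres of one projective scheme.

A \emph{modular form} of weight $k\geq1$ on $Y'$ is a section $f$ of
$\omega^k$ such that $f^m$ extends to a section of $\mathcal L^k$
on~$Y'^*$. Equivalently, $f$ is integral on semi-abelian models over
discrete valuation rings. Isogenies of degree prime to $p$ respect this
condition. Hence the action of $G_S$ preserves modular forms and degrees.

The zero locus of a non-zero modular form of weight $k$ on $Y'$ has degree
at most $k\deg Y'$. Let $Z\subset Y$ be closed and irreducible. It is cut
out by sections of $\mathcal L^{\deg Z}$. So if $Z'\subset Y'$ is closed
and irreducible and does not map into~$Z$, B\'ezout's theorem puts the part
of $Z'$ above $Z$ in a proper closed subset of $Z'$ of degree at most
$\deg Z\cdot\deg Z'$. The singular locus of $Z$ lies in a proper closed
subset of $Z$ of degree at most $(\deg Z)^2$: project the closure of $Z$
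finitely and birationally onto a hypersurface, and take a non-zero partial
derivative of its equation.

By a theorem of Chai (\cite[\S5]{Chai95}, see also \cite[\S9]{CO}), the
$\ell$-adic Hecke orbit of an ordinary point of a Hilbert modular variety
is Zariski dense. As covers are irreducible and finite over~$Y$, this
gives the following.

\begin{Theorem}[Chai]\label{thm:chai}
For $\ell$ in~$S$, every $G_\ell$-orbit in $Y_S(\Fp)$ has Zariski dense
image in every cover of~$Y$.
\end{Theorem}

\section{Some facts about orbits of CM points}\label{sec:cm}

Let $x$ be in $Y(\Fp)$, with abelian variety~$A$. Then
$K=\End_O(A)\otimes\Q$ is a CM quadratic extension of~$F$. We assume that
$\End_O(A)=O_K$ and that $D$ is large.

Let $I$ be the group of pairs $(\fa,\alpha)$, where $\fa$ is a fractional
ideal of $K$ prime to $Np$ and $\alpha\in F$ is a totally positive
generator of its norm to~$F$. Put $A_\fa=\fa^{-1}\otimes_{O_K}A$. The
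quasi-isogeny $A\to A_\fa$ transports the level structure, and it
transports $\alpha$ times the polarisation to a $\fc$-polarisation. This
defines a point $(\fa,\alpha)x$ of~$Y$, and a transitive action of $I$ on
the set $\Xi$ of these points.

The $O$-linear isomorphism class of $A_\fa$ determines the class of~$\fa$.
The stabiliser of $x$ contains $(\gamma O_K,\gamma\ol\gamma)$ for all
$\gamma\equiv1\bmod N$ prime to~$p$. Hence $\#\Xi$ lies between two
constant multiples of~$\#\Cl_K$. The regulator of $K$ is bounded above and
below in terms of~$F$, so the Brauer--Siegel theorem
\cite[Ch.~XVI]{Lang} gives
\[
D^{1/3}\leq\#\Xi\leq D.
\]

\begin{Lemma}\label{lem:primes}
Assume~(Z). There is a constant $C$ such that for every $r\geq1$ there are
$r$ primes $\ell\leq(r\log D)^C$ that split completely in $K$ and do not
divide~$Np$.
\end{Lemma}
\begin{proof}
The Galois closure $E$ of $K$ is a CM field of bounded degree, and the
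logarithm of its absolute discriminant is $O(\log D)$. We may take
$\beta\geq1/2$. The explicit formula~\cite{LO} gives
$\psi_E(X)=X+O(X^\beta(\log X)^2\log D)$ for the Chebyshev function of~$E$.
Higher powers of primes, ramified primes and primes of degree greater than
one are absorbed by the error term. So, once $X$ exceeds a fixed power of
$\log D$, there are $\gg X/\log X$ completely split primes up to~$X$.
Boundedly many of them divide~$Np$.
\end{proof}

Suppose that the primes in $S$ split completely in~$K$. For each place $v$
of $F$ above a prime $\ell$ in~$S$, choose a prime $\fl_v$ of $K$
above~$v$, and put
\[
a_v=(\fl_v\ol{\fl}_v^{\,-1},1)\in I,\qquad
t_v=\mathrm{diag}(\ell^{-1},\ell)\in\SL_2(F_v).
\]
The $v$-adic Tate module at a point $y$ of $\Xi$ is the sum of its
$\fl_v$-part and its $\ol\fl_v$-part, both of rank one. Call a lift
$\wt y\in Y_S(\Fp)$ of $y$ \emph{adapted} if, for all~$v$, the vector $e_1$
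generates the first part and $e_2$ the second. Adapted lifts exist, and
two adapted lifts of $y$ differ by a diagonal element of~$U_S$. If $\wt y$
is an adapted lift of~$y$, then $\wt yt_v$ is an adapted lift of~$a_vy$.

\section{Zarhin's theorem and stable subvarieties}

For $v$ above a prime $\ell$ in~$S$, call a closed subset of $Y$
\emph{$v$-stable} if its inverse image in $Y_S$ is stable
under~$\SL_2(F_v)$. This does not depend on the set $S$ containing~$\ell$.
As in \cite{Hida04} and~\cite{ER}, monodromy in characteristic $p$ will be
controlled by Zarhin's theorem.

\begin{Theorem}\label{thm:stable}
Let $Z\subset Y$ be closed and irreducible of positive dimension, and let
$\wt Z$ be an irreducible component of its inverse image in~$Y_S$. Suppose
that $\wt Zs=\wt Z$ for a diagonal element $s$ of~$G_S$. Suppose also that,
for some $\ell$ in~$S$, there is exactly one place $v$ above $\ell$ at
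which $s$ is not integral. Then $Z$ is $v$-stable.
\end{Theorem}
\begin{proof}
Let $A$ be the abelian variety over a geometric generic point of~$Z$. By
specialisation, $\End_O(A)\otimes\Q$ is $F$ or a CM quadratic extension
of~$F$. In the second case $A$ is isogenous to an abelian variety defined
over~$\Fp$, by Grothendieck's theorem~\cite{Oort}. That variety is
ordinary, so all its finite subgroup schemes are defined over~$\Fp$, and
therefore so is~$A$. This contradicts $\dim Z>0$. Hence $\End_O(A)=O$.

Choose a model of $Z$ over a finite field. Over a finitely generated field
of characteristic~$p$, the rational Tate module $V_\ell A$ is a semisimple
Galois module with commutant $\End(A)\otimes\Q_\ell$ (Zarhin, and Mori for
$p=2$; see \cite[Ch.~XII]{MB}). We apply this over the finite extensions of
the function field of the model. It shows that the Lie algebra of the
Galois image acts absolutely irreducibly on~$V_vA$, which has dimension $2$
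over $F_v=\Q_\ell$. Its derived algebra is therefore~$\mathfrak{sl}_2$. So
the geometric monodromy group $\Gamma\subset U_S$, which is the stabiliser
of $\wt Z$ in~$U_S$, has open image in~$\SL_2(F_v)$. The group $\Gamma$ has
an open pronilpotent subgroup that is the product of its intersections with
the factors of~$U_S$. Hence $\Gamma\cap U_\ell$ also has open image
in~$\SL_2(F_v)$.

Let $H$ be the stabiliser of $\wt Z$ in~$G_\ell$. It is a closed subgroup
normalised by~$s$. Its Lie algebra
$\mathfrak h\subset\bigoplus_{w\mid\ell}\mathfrak{sl}_2(F_w)$ is stable
under $\mathrm{Ad}(s)$ and maps onto $\mathfrak{sl}_2(F_v)$. On this direct
sum, $\mathrm{Ad}(s)$ has exactly two eigenvalues that are not units, and
their eigenspaces are the two root lines in $\mathfrak{sl}_2(F_v)$. Both
eigenvalues occur in a quotient of~$\mathfrak h$, so $\mathfrak h$ contains
both lines. Thus $H$ contains open subgroups of the two root groups
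of~$\SL_2(F_v)$. Conjugating by powers of $s$ shows that it contains the
root groups themselves, and these generate~$\SL_2(F_v)$.

Finally, $U_S$ normalises $\SL_2(F_v)$ and permutes the components above
$Z$ transitively. So all of them are stable under~$\SL_2(F_v)$.
\end{proof}

\section{CM points on a subvariety}

The idea of intersecting a subvariety with its Hecke images at small split
primes is Edixhoven's~\cite{Edixhoven}. Edixhoven and Richard~\cite{ER}
carried it out modulo $p$ for curves in a product of two modular curves. To
iterate it in higher dimension we keep track of the proportion of $\Xi$ on
the subvariety. Closed paths in $\Xi$ then supply elements of the local
stabiliser used by Chai~\cite{Chai95}.

\begin{Theorem}\label{thm:density}
Assume~(Z). There is a constant $\delta>0$ such that, for $D$ large and
every proper closed subset $Z$ of~$Y$,
\[
\#(Z\cap\Xi)\leq D^{-\delta}\cdot\deg Z\cdot\#\Xi .
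\]
\end{Theorem}
\begin{proof}
For $Z$ irreducible and meeting~$\Xi$, put
$B(Z)=\deg Z\cdot\#\Xi/\#(Z\cap\Xi)$. It suffices to show that
$B(Z)\geq D^\delta$ if $Z\neq Y$. We claim that, if $0<\dim Z<g$, there is
an irreducible closed $Z'\subsetneq Z$ meeting $\Xi$ with
\[
B(Z')\leq(B(Z)\log D)^{C_1},
\]
for a constant~$C_1$. After at most $g-1$ applications of the claim we
reach a point of~$\Xi$, for which $B=\#\Xi\geq D^{1/3}$. So the claim
implies the theorem.

Write $B=B(Z)$. Then $\deg Z\leq B$ and $\#(Z\cap\Xi)\geq\#\Xi/B$. Put
$r=\lceil64B^2\log D\rceil$, and take $S=\{\ell_1,\ldots,\ell_r\}$ from
Lemma~\ref{lem:primes}. As $Z\neq Y$, Theorem~\ref{thm:chai} gives, for
each~$i$, a place $v_i$ above $\ell_i$ such that $Z$ is not $v_i$-stable.
Write $a_i=a_{v_i}$ and $t_i=t_{v_i}$.

We first define an exceptional subset of~$Z$. Let $i\neq j$, let
$t=t_it_j^{-1}$, and let $Y_{ij}$ be the quotient of $Y_S$ by
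$U_S\cap tU_St^{-1}$. It has two finite \'etale maps to $Y$ of degree at
most $(\ell_i\ell_j)^3$: the projection~$\pi_1$, and the map $\pi_2$
induced by $\wt y\mapsto\wt yt$. Consider the irreducible components of
$\pi_1^{-1}Z$ that are not contained in~$\pi_2^{-1}Z$.
By~\S\ref{sec:hilbert}, their intersections with $\pi_2^{-1}Z$ are mapped
by $\pi_1$ into a proper closed subset $W_{ij}$ of $Z$ of degree at most
$(\ell_i\ell_j)^3B^2$. Let $W$ be the union of all $W_{ij}$ and of a proper
closed subset of~$Z$, of degree at most~$B^2$, that contains the singular
locus. Then $\deg W\leq(B\log D)^{C_2}$ for a constant~$C_2$.

If $W$ contains at least half of $Z\cap\Xi$, then one of its irreducible
components $Z'$ has $B(Z')\leq2B\deg W$, and the claim follows. So suppose
that it does not. Then $X=(Z-W)\cap\Xi$ has density $\theta\geq1/(2B)$
in~$\Xi$. We derive a contradiction.

Make $X$ into a graph. Whenever $i\neq j$ and both $y$ and $a_ia_j^{-1}y$
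are in~$X$, draw an arrow from the first to the second. Label it by
$\epsilon_i-\epsilon_j$, where the $\epsilon_i$ are the standard basis
of~$\Z^r$. Every arrow has a reverse, with the opposite label. For $z$
in~$\Xi$, let $n(z)$ be the number of $i$ with $a_iz\in X$. The mean of
$n(z)$ is $\theta r\geq2$. By the Cauchy--Schwarz inequality, the number of
arrows is
\[
\sum_{z\in\Xi}n(z)(n(z)-1)\geq\#\Xi\cdot\theta r(\theta r-1)
\geq2d\cdot\#\Xi,\qquad\text{where } d=\theta^2r^2/4 .
\]
Repeatedly delete a vertex that has fewer than $d$ outgoing arrows. Each
deletion removes fewer than $2d$ arrows, so a non-empty graph remains. Let
$X'$ be one of its connected components.

Suppose that the labels add up to zero along every closed path in~$X'$.
Adding labels along paths from a base point $y_0$ then defines a map
$X'\to\Z^r$. It is injective, because a point with image $(n_i)$ equals
$\prod a_i^{n_i}\cdot y_0$. Lemma~\ref{lem:halving} below gives
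\[
\#X'\geq2^{d/(2r)}\geq2^{r/(32B^2)}\geq2^{2\log D}>D,
\]
which is impossible. Hence there is a closed path, based at some~$y_0$,
whose labels have a non-zero sum~$(n_i)$.

For $\wt y$ in $Y_S$ above a point of~$X$, let $\wt Z(\wt y)$ be the
irreducible component through $\wt y$ of the inverse image of~$Z$. It is
unique, because $Z$ is smooth at the points of~$X$. Consider an arrow from
$y$ to $a_ia_j^{-1}y$, an adapted lift $\wt y$ of~$y$, and $t=t_it_j^{-1}$.
The image of $\wt Z(\wt y)$ in $Y_{ij}$ is a component of $\pi_1^{-1}Z$
that meets $\pi_2^{-1}Z$ in a point above~$y$. As $y$ is not in~$W_{ij}$,
this component is contained in~$\pi_2^{-1}Z$. So $\wt Z(\wt y)t$ lies
above~$Z$, and comparing dimensions gives
\[
\wt Z(\wt y)\,t=\wt Z(\wt yt).
\]

Now follow the closed path, starting from an adapted lift~$\wt y_0$, and
put $t=\prod t_i^{n_i}$. We get $\wt Z(\wt y_0)t=\wt Z(\wt y_0t)$. The
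point $\wt y_0t$ is again an adapted lift of~$y_0$, so it equals $\wt y_0u$
with $u$ diagonal in~$U_S$. Also $\wt Z(\wt y_0u)=\wt Z(\wt y_0)u$. Hence
$\wt Z(\wt y_0)$ is stable under $s=tu^{-1}$. Choose $i$ with $n_i\neq0$.
Then $v_i$ is the only place above $\ell_i$ at which $s$ is not integral.
By Theorem~\ref{thm:stable}, $Z$ is $v_i$-stable, contrary to the choice
of~$v_i$.
\end{proof}

\begin{Lemma}\label{lem:halving}
Let $X$ be a non-empty finite subset of $\Z^r$, and let $d$ be a real
number. Suppose that for every $y$ in $X$ there are at least $d$ pairs
$i\neq j$ with $y+\epsilon_i-\epsilon_j\in X$. Then $\#X\geq2^{d/(2r)}$.
\end{Lemma}
\begin{proof}
This is the usual halving argument for subgraphs of a cube. We use
induction on~$\#X$, and we may assume that $d>0$. Then some coordinate is
not constant on~$X$. Its smallest non-empty level set has at most $\#X/2$
elements. At most $2r$ pairs $(i,j)$ involve that coordinate, so the level
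set satisfies the hypothesis with $d-2r$ in place of~$d$.
\end{proof}

\section{Translates of a modular form}\label{sec:forms}

We now reduce non-vanishing to a linear independence of translates, in the
manner of Sinnott~\cite{Sinnott} and Hida~\cite{Hida04}.

Call a section $f$ of $\omega^k$ \emph{trivial} if $f^{p-1}/\Ha^k$ is
constant. A form with a non-constant $q$-expansion is not trivial. With $x$
as in~\S\ref{sec:cm}, choose a basis of $\omega$ at $x$ and transport it to
all the~$A_\fa$. The values of a modular form $f$ on $Y$ at the points
$(\fa,\alpha)x$, in these bases, form a function $f_x\colon I\to\Fp$.

\begin{Theorem}\label{thm:forms}
Assume~(Z). There is a constant $c>0$ with the following property. Let $D$
be large, and let $f$ be a non-trivial modular form on $Y$ of weight
$k\leq D^c$. Then the translates of $f_x$ under $I$ span a space of
dimension at least $\exp(c\log D/\log\log D)$.
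\end{Theorem}
\begin{proof}
Let $1\leq n\leq\log D$. By Lemma~\ref{lem:primes} we can take
$S=\{\ell_1,\ldots,\ell_n\}$ with all $\ell_j\leq(\log D)^{2C}$. Put
$\tau_j=\prod_{v\mid\ell_j}t_v$ and $b_j=\prod_{v\mid\ell_j}a_v$. For
$J\subset\{1,\ldots,n\}$ let $\tau_J$ and $b_J$ be the products over~$J$.
The group $G_S$ acts on sections of $\omega^k$ over $Y_S$ by
$(\gamma\Phi)(\wt y)=\Phi(\wt y\gamma)$.

As $Y_S$ is irreducible, the trivial sections form a vector space $T$ of
dimension at most one. It is stable under~$G_S$, which acts trivially on
it, being a perfect group. Conversely, a section $\Phi$ fixed by one
$G_\ell$ is in~$T$. Indeed, $\Phi^{p-1}/\Ha^k$ is a function on some cover,
and it is constant on a dense subset by Theorem~\ref{thm:chai}.

We show by induction on $j$ that the $\tau_Jf$ with
$J\subset\{1,\ldots,j\}$ are linearly independent modulo~$T$. For $j=0$
this is the hypothesis on~$f$. For $j\geq1$, a relation has the form
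$\Phi_0+\tau_j\Phi_1\in T$, where $\Phi_0$ and $\Phi_1$ are combinations of
the $\tau_Jf$ with $J\subset\{1,\ldots,j-1\}$. Both are fixed
by~$U_{\ell_j}$. By the relation, $\Phi_0$ is also fixed by
$\tau_jU_{\ell_j}\tau_j^{-1}$. These two groups generate~$G_{\ell_j}$,
since $\SL_2(\Z_\ell)$ is a maximal subgroup of $\SL_2(\Q_\ell)$. Hence
$\Phi_0$ is in~$T$, and then so is~$\Phi_1$. By induction all coefficients
vanish.

Suppose now that the translates of $f_x$ by the $b_J$ satisfy a linear
relation with coefficients $c_J$ not all zero. Then
$\Phi=\sum_Jc_J\tau_Jf$ is non-zero, and it vanishes at every adapted lift
of every point of~$\Xi$. It is a modular form of weight $k$ on the quotient
of $Y_S$ by $\prod_j(U_{\ell_j}\cap\tau_jU_{\ell_j}\tau_j^{-1})$, a cover
of degree at most $\prod_j\ell_j^{3g}$ over~$Y$. The image of its zero
locus is a proper closed subset of $Y$ that contains~$\Xi$. So
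Theorem~\ref{thm:density} gives
\[
D^\delta\leq k\cdot\deg Y\cdot(\log D)^{6gCn}.
\]
This fails for large $D$ if $k\leq D^{\delta/3}$ and $n$ is the integer
part of $\delta\log D/(18gC\log\log D)$. For that $n$, the $2^n$ translates
are therefore independent.
\end{proof}

\section{Proof of the main theorem}

We begin by recalling Katz's construction \cite[\S\S4.2, 5.1, 5.2]{Katz}.
The type $\Sigma$ identifies $O_K\otimes\Z_p$ with $(O\otimes\Z_p)^2$. The
component of $\varphi$ at $p$ is then a character $\varphi_p$ of
$(O\otimes\Z_p)^\times\times(O\otimes\Z_p)^\times$, unchanged when
$\varphi$ is multiplied by a class group character. For each $\fc$ prime to
$p$ there is an integral $p$-adic Eisenstein series $E_\fc$, holomorphic at
the cusps. Its $q$-expansion at the cusp $(\fm,\fn)$, with $\fm$ and $\fn$
prime to $p$ and $\fc=\fm\fn^{-1}$, is
\[
\Nm(\fm)\sum_{(a,b)}|\Nm(a)|^{-1}\varphi_p(a^{-1},b)\,q^{ab}.
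\]
The sum is over the pairs of $p$-adic units in $\fm\times\fn$ with $ab$
totally positive, modulo the action $(a,b)\mapsto(ua,u^{-1}b)$
of~$O^\times$.

Let $A^0$ be the abelian scheme, over the integers of~$\C_p$, attached to
$\C^\Sigma/O_K$. Its reduction is ordinary. Give it Katz's polarisation
and $\mu_{p^\infty}$-structure. For $\fa$ prime to~$p$, these pass
to~$A^0_\fa$, whose polarisation module $\fc(\fa)$ differs from that of
$A^0$ by the norm of~$\fa$. The measure is defined so that
\[
L_p(\varphi\chi)=\sum_{[\fa]\in\Cl_K}\chi(\fa)\,e(\fa),\qquad
e(\fa)=\varphi(\fa)\,E_{\fc(\fa)}(A^0_\fa),
\]
where $e(\fa)$ depends only on the class of~$\fa$.

Let $\ol e\colon\Cl_K\to\Fp$ be the reduction of~$e$. As $p$ does not
divide~$\#\Cl_K$, reduction identifies the characters of $\Cl_K$ with its
$\Fp$-valued characters, and these are a basis of the functions on~$\Cl_K$.
So the number of $\chi$ for which $L_p(\varphi\chi)$ is a unit equals the
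dimension of the span of the translates of~$\ol e$.

For $D$ large, $K/F$ is ramified at a finite place. By class field theory,
the norm then maps $\Cl_K$ onto the narrow class group of~$F$. Hence there
is an ideal $\fb$ prime to $p$ for which $\fc(\fb)$ is narrowly principal.
We take $\fc=O$ in~\S\ref{sec:hilbert}.

The reduction of $E_O$ depends only on that of~$\varphi_p$, which factors
through $(O/p)^\times\times(O/p)^\times$. So there are $N$ and~$j$,
depending only on $F$ and~$p$, such that $f=\Ha^j\,\ol{E}_O$ is a modular
form on~$Y$. At the cusp $(O,O)$ its constant term is $0$ and the
coefficient of $q^1$ is~$1$. Thus $f$ is not trivial.

Let $x\in Y(\Fp)$ be the reduction of $A^0_\fb$, with its polarisation
rescaled to an $O$-polarisation and with any $\mu_{N_0}$-structure. By the
$q$-expansion above, rescaling a polarisation by a totally positive
$\alpha$ prime to $p$ changes the Eisenstein series by a character
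of~$\alpha$. The function $\Ha_x$ is constant. Therefore
\[
\ol e(\fa\fb)=\kappa\cdot\psi(\fa,\alpha)\cdot f_x(\fa,\alpha)
\qquad\text{for all }(\fa,\alpha)\in I,
\]
with $\kappa$ in $\Fp^\times$ and $\psi$ a character of~$I$. Multiplying a
function by a character does not change the dimension of the span of its
translates. Pulling it back along a group homomorphism does not increase
that dimension. So Theorem~\ref{thm:forms} gives the required lower bound
for~$\ol e$, and Theorem~\ref{thm:main} is proved.\hfill$\square$

\medskip
The constants in Theorem~\ref{thm:forms} depend on $p$ only through~$N$.
For classical Eisenstein series this gives a bound that is uniform in~$p$.
Let $R$ be the valuation ring of $\ol\Q$ at our $p$-adic place. Choose a
basis over $O\otimes R$ of the invariant differentials of $A^0$ over~$R$,
and write its period lattice as $\Omega O_K$ with $\Omega\in\C^\Sigma$. Put
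$z^{k\Sigma}=\prod_{\sigma\in\Sigma}z_\sigma^k$, and let $D_F$ be the
discriminant of~$F$.

\begin{Theorem}\label{thm:uniform}
Assume~(Z). There are $c>0$ and $D_0$, depending only on~$F$, with the
following property. Let $K$ have $D\geq D_0$ and class number prime
to~$p$, and let $\Sigma$ be $p$-ordinary. Let $k$ be even and not divisible
by $p-1$, with $4\leq k\leq D^c$. Let $\lambda$ be a character of the
fractional ideals of $K$ with $\lambda(\gamma O_K)=\gamma^{k\Sigma}$. Then
\[
\frac{\Gamma(k)^g}{\sqrt{D_F}\;\Omega^{k\Sigma}}
\sum_{0\neq\fa\subset O_K}(\lambda\chi)(\fa)^{-1}
\]
is a unit of $R$ for at least $\exp(c\log D/\log\log D)$ characters $\chi$
of~$\Cl_K$.
\end{Theorem}
\begin{proof}
For an $O$-lattice $\Lambda$ in $F\otimes\C$ put
$\mathcal E_k(\Lambda)=\Gamma(k)^gD_F^{-1/2}\sum_w\Nm(w)^{-k}$, with $w$
running over the non-zero elements of $\Lambda$ modulo~$O^\times$. This is
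a Hilbert modular form of level one and weight~$k$. Its $q$-expansion at
$(\fm,\fn)$ is a rational constant plus
$\Nm(\fm)\sum|\Nm(a)|^{k-1}q^{ab}$. The sum is now over all pairs in
$\fm\times\fn$ with $ab$ totally positive, modulo~$O^\times$
\cite[Ch.~III]{Katz}.

The constant term is $p$-integral. Otherwise, dividing by it would give a
form modulo $p$ of weight $k$ with $q$-expansion~$1$. By the irreducibility
of the Igusa variety~\cite{DR}, $\Nm^k$ would then be trivial on
$(O/p)^\times$, and $p-1$ would divide~$k$. By the $q$-expansion principle,
$\mathcal E_k$ therefore has a reduction~$f$. It is not trivial for
$\fc=O$, because the coefficient of $q^1$ at $(O,O)$ is~$1$.

For $D$ large we have $O_K^\times=O^\times$. The number in the statement is
then $\sum_{[\fa]}\chi(\fa)^{-1}e(\fa)$, where
$e(\fa)=\lambda(\fa)^{-1}\mathcal E_k(\Omega\fa^{-1})$. For $\fa$ prime
to~$p$, the value $\lambda(\fa)$ is a unit of~$R$, and $\Omega\fa^{-1}$ is
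the period lattice of $A^0_\fa$ in the transported basis. With $\fb$ and
$x$ as before, $\ol e(\fa\fb)$ is thus a non-zero constant times
$\ol\lambda(\fa)^{-1}f_x(\fa,\alpha)$. The hypotheses force $p\geq5$, so
Theorem~\ref{thm:forms} applies with $N=4$.
\end{proof}

\begin{Remark}
Our bound exceeds every power of $\log D$, but it is not a power of~$D$.
In characteristic zero, Burungale and Tian \cite[Conj.~1.1]{BT} predict
$D^{1/2-\varepsilon}$ non-vanishing twists for their families. The loss
occurs in~\S\ref{sec:forms}, where $2^n$ translates require a cover whose
degree is a power of $\ell_1\cdots\ell_n$.
\end{Remark}

\end{document}
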